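# A short proof that one cannot hear the shape of a group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudko and Grigorchuk proved that each Grigorchuk group $G_\omega$ of intermediate growth has spectrum $[-\frac12,0]\cup[\frac12,1]$ and has a continuum of amenable covers with the same spectrum. We give a short elementary proof. The spectrum comes from explicit eigenfunctions of modulus one. The covers are diagonal subgroups of $G_\omega\times G_\eta$, and one substitution identity tells them apart. Our covers are also residually finite and of subexponential growth.

## 1. The theorem and earlier work

Let $G$ be a group with a finite symmetric generating set $S$. Its *spectrum* $\operatorname{sp}(G)$ is the spectrum on $\ell^2(G)$ of the Markov operator
$$(Mf)(g)=\frac1{|S|}\sum_{s\in S}f(sg).$$

Let $K=\{1,b,c,d\}$ be the Klein four-group, and let $\Lambda=\langle a\mid a^2\rangle * K$. Identify the symbols $0,1,2$ with the three nonzero homomorphisms $K\to\mathbb Z/2$, whose kernels are $\langle d\rangle,\langle c\rangle,\langle b\rangle$ respectively.

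A sequence $\omega=\omega_1\omega_2\dots$ of symbols defines an action $\pi_\omega$ of $\Lambda$ on $\{0,1\}^{\mathbb N}$:

- $a$ flips the first bit;
- $k\in K$ fixes $1^\infty$, and adds $\omega_n(k)$ to bit $n+1$ of a sequence whose first $0$ is in position $n$.

The *Grigorchuk group* is $G_\omega=\pi_\omega(\Lambda)$. Write $k_\omega=\pi_\omega(k)$ and $\sigma\omega=\omega_2\omega_3\dots$. Let $(g,h)$ denote the map $0x\mapsto0g(x)$, $1x\mapsto1h(x)$. Then
$$k_\omega=(a^{\omega_1(k)},\,k_{\sigma\omega}),\qquad a(g,h)a=(h,g).\tag{1}$$

Let $\Omega_2$ be the set of sequences in which at least two symbols occur infinitely often. A *cover* of $G_\omega$ is a group generated by four involutions $a,b,c,d$ with $bcd=1$ that maps onto $G_\omega$ by $a\mapsto a$, $k\mapsto k_\omega$. Its spectrum is taken with respect to $S=\{a,b,c,d\}$.

**Theorem.** *Let $\omega\in\Omega_2$ and $\Sigma=[-\frac12,0]\cup[\frac12,1]$.*

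**(A)** *Every amenable cover of $G_\omega$ has spectrum $\Sigma$. In particular, $\operatorname{sp}(G_\omega)=\Sigma$.*

**(B)** *There is a continuum of pairwise non-isomorphic amenable covers of $G_\omega$, all with spectrum $\Sigma$. They can be chosen residually finite and of subexponential growth.*

Apart from its last sentence, this is the main result of Dudko and Grigorchuk [DG, Theorems 1.1–1.3].

### Previous proofs

The spectrum of the first Grigorchuk group was found in [DG0]. The proof of (A) in [DG] uses three results:

- Hulanicki's theorem on weak containment;
- a Hulanicki-type theorem for graph coverings, proved there;
- the Bartholdi–Grigorchuk computation of the spectra of the finite Schreier graphs [BG].

Grigorchuk, Nagnibeda and Pérez [GNP] computed the spectrum for all binary spinal groups, including $G_\omega$. They use Schur complement recursions on the finite Schreier graphs.

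The proof of (B) in [DG] uses the Reidemeister–Schreier method and Muntyan's presentation of $G_\omega$ to show that $\ker\pi_\omega$ is free of infinite rank. It then applies Ol'shanskii's theorem that such a free group has a continuum of verbal subgroups with locally finite solvable quotients. For the first Grigorchuk group, other uncountable families of covers come from infinite diagonal products [KP, Z]. I know of no earlier proof of the full theorem simpler than that of [DG].

### What is new

The proof in Sections 2 and 3 uses none of these results. It rests on two observations.

1. Every point of $\Sigma$ has an eigenfunction of constant modulus, so a one-line Følner estimate puts it in the spectrum.
2. Diagonal products of just two Grigorchuk groups already give a continuum of covers, and explicit words distinguish them.

We use amenability in Følner's form: there are finite nonempty sets $F\subset G$ with $\max_{s\in S}|sF\triangle F|/|F|$ arbitrarily small. In a group of subexponential growth, suitable balls are such sets. The only other input is classical.

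**Fact** (Grigorchuk [G]). *If $\omega\in\Omega_2$, then $G_\omega$ has subexponential growth.*

This fact is also quoted in [DG]. Some such input is unavoidable, because (B) implies that $G_\omega$ is amenable. We prove it in the appendix for completeness.

Section 4 is not needed for the Theorem. It gives short proofs of the two remaining theorems of [DG].

### Credit for the ingredients

The involution $(b+c+d-1)/2$ and the link with the infinite dihedral group appear in [GY, DG]. The linear shape of the orbits is known from [BG]. Cutting off an eigenfunction is Shnol's classical device (see [HK]), and [DG] also uses Følner cut-offs. Diagonal products of the groups $G_\omega$ are Grigorchuk's "universal groups" (see [BGN]). The substitutions in Section 3 are standard variants of Lysenok's [L]; they are used in [EZ], for example, to build elements supported on a subtree.

## 2. Proof of (A)

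**Lemma 1.** *Let $G=\langle S\rangle$ be amenable. Suppose $f:G\to\mathbb C$ satisfies $|f|\equiv1$ and $Mf=\lambda f$ pointwise. Then $\lambda\in\operatorname{sp}(G)$.*

*Proof.* For finite $F\subset G$ we have $\|1_Ff\|=|F|^{1/2}$ and
$$\big((M-\lambda)(1_Ff)\big)(g)=\frac1{|S|}\sum_{s\in S}\big(1_F(sg)-1_F(g)\big)f(sg).$$
The right side has norm at most $\max_s|sF\triangle F|^{1/2}$. Taking Følner sets shows that $M-\lambda$ is not bounded below. ∎

Let $G$ be an amenable cover of $G_\omega$. Note that
$$\Sigma=\Big\{\tfrac{1+\mu}4:\ \mu\in\mathbb R,\ 1\le|\mu|\le3\Big\}.$$

**Step 1: the spectrum is contained in $\Sigma$.** On $\ell^2(G)$, the operator $P=(1+b+c+d)/4$ is an orthogonal projection, so $2P-1$ is unitary. By the triangle inequality, the self-adjoint operator
$$A=4M-1=a+2(2P-1)$$
satisfies $\|v\|\le\|Av\|\le3\|v\|$ for all $v$. Hence $1\le A^2\le9$, and $\operatorname{sp}(G)\subset\Sigma$.

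**Step 2: $G$ acts on a line.** The group $G$ acts on $\{0,1\}^{\mathbb N}$ through $G_\omega$. Let $t$ be the involution that flips the bit after the first $0$ and fixes $1^\infty$. Each symbol vanishes on exactly one of $b,c,d$. So for every $x$,
$$\text{the list } bx,\ cx,\ dx\ \text{ is a rearrangement of }\ x,\ tx,\ tx.\tag{2}$$

Put $r=at$. Since $t=(a,t)$, we have
$$r^2=(t,a)(a,t)=(r^{-1},r).$$
It follows that $r$ has no periodic point. Indeed, let $m\ge1$ be minimal such that $r^m$ fixes some point $x$. Since $r$ flips the first bit, $m$ is even. Deleting the first bit of $x$ then gives a fixed point of $r^{m/2}$, a contradiction.

Let $Y$ be the $\langle a,t\rangle$-orbit of $x_0=0^\infty$. Its points have finitely many $1$s, so neither $a$ nor $t$ fixes any of them. Joining each $x\in Y$ to $ax$ and $tx$ therefore gives a cycle or a two-sided infinite line. It is not a cycle, because $r$ has no periodic point. So, with $x_n=r^nx_0$ for $n\in\mathbb Z$, it is the line
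$$\cdots\ \overset{a}{\longleftrightarrow}\ x_n\ \overset{t}{\longleftrightarrow}\ tx_n\ \overset{a}{\longleftrightarrow}\ x_{n+1}\ \overset{t}{\longleftrightarrow}\ \cdots$$
By (2), $Y$ is $G$-invariant.

**Step 3: the spectrum contains $\Sigma$.** Let $\mu$ be real with $1\le|\mu|\le3$. Choose $z$ on the unit circle with $|2+z|=|\mu|$, and put $\zeta=(2+z)/\mu$. Then $|\zeta|=1$ and $\zeta(2+z^{-1})=\mu$. Define $h$ on $Y$ by
$$h(x_n)=z^n,\qquad h(tx_n)=\zeta z^n.$$
Then $h(ax)+2h(tx)=\mu h(x)$ for all $x\in Y$. At $x=x_n$ and $x=tx_n$ this reads, respectively,
$$\zeta z^{n-1}+2\zeta z^n=\mu z^n,\qquad z^{n+1}+2z^n=\mu\zeta z^n.$$
By (2), $\sum_{s\in S}h(sx)=(1+\mu)h(x)$. Thus $f(g)=h(gx_0)$ has modulus one and satisfies $Mf=\frac{1+\mu}4f$. Lemma 1 gives $\Sigma\subset\operatorname{sp}(G)$.

By the Fact, $G_\omega$ is an amenable cover of itself. This proves (A). ∎

## 3. Proof of (B)

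Let $\Lambda''$ be the second derived subgroup of $\Lambda$. For $y\in\{b,c,d\}$, let $\phi_y$ be the endomorphism of $\Lambda$ that fixes $K$ pointwise and sends $a$ to the involution $aya$. Like every endomorphism, it maps $\Lambda''$ into itself.

**Lemma 2.** *Let $\eta$ be any sequence of symbols, let $w\in\Lambda''$, and let $y_1,\dots,y_n\in\{b,c,d\}$. Then $\phi_{y_1}\circ\cdots\circ\phi_{y_n}(w)$ is nontrivial in $G_\eta$ if and only if $\eta_i(y_i)=1$ for all $i\le n$ and $w$ is nontrivial in $G_{\sigma^n\eta}$.*

*Proof.* By induction it suffices to treat $n=1$. Write $y=y_1$. By (1), the homomorphism $\pi_\eta\phi_y$ is given by
$$a\mapsto(y_{\sigma\eta},\,a^{\eta_1(y)}),\qquad k\mapsto(a^{\eta_1(k)},\,k_{\sigma\eta}).$$
Its first coordinate takes values in $\langle a,y_{\sigma\eta}\rangle$. This group is dihedral, hence metabelian, so the first coordinate kills $w$.

If $\eta_1(y)=1$, the second coordinate is $\pi_{\sigma\eta}$. If $\eta_1(y)=0$, the second coordinate has abelian image, so it also kills $w$. ∎

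**Lemma 3.** *If $\eta_1\ne\eta_2$, then some $w\in\Lambda''$ is nontrivial in $G_\eta$.*

*Proof.* The map $(\eta_1,\eta_2):K\to(\mathbb Z/2)^2$ is an isomorphism. Let $p,q$ be the preimages of $(1,0),(0,1)$, and consider the action on the first three bits.

The element $p$ flips the second bit exactly when the first is $0$. The element $q$ flips the third bit exactly when the first two are $10$. So $[a,p]$ always flips the second bit, while $[a,q]$ flips the third bit exactly when the second is $0$. These two maps do not commute. Take $w=[[a,p],[a,q]]$. ∎

**The covers.** Fix a symbol $e\ne\omega_1$, and let
$$E=\{\eta:\ \eta_1=e,\ \ \eta_{i+1}\ne\eta_i\text{ for all }i\}.$$
This is a subset of $\Omega_2$ of cardinality continuum. For $\eta\in E$, let $D_\eta$ be the image of
$$\rho_\eta:\Lambda\to G_\omega\times G_\eta,\qquad g\mapsto\big(\pi_\omega(g),\pi_\eta(g)\big).$$
The first projection makes $D_\eta$ a cover of $G_\omega$.

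A ball in $D_\eta$ lies in the product of the balls of the same radius in $G_\omega$ and $G_\eta$. So $D_\eta$ has subexponential growth and is amenable. By (A), its spectrum is $\Sigma$. It is residually finite, since the actions on finite prefixes separate the elements of each factor.

**The kernels are distinct.** Let $\eta\neq\theta$ lie in $E$, and choose $n\ge2$ with $\eta_n\ne\theta_n$. Distinct symbols have distinct kernels. So we can choose $y_1,\dots,y_n\in\{b,c,d\}$ with
$$\eta_i(y_i)=1\ \text{ for all } i\le n,\qquad\omega_1(y_1)=0,\qquad\theta_n(y_n)=0.$$
By Lemma 3, some $w\in\Lambda''$ is nontrivial in $G_{\sigma^n\eta}$. By Lemma 2, the element $\phi_{y_1}\circ\cdots\circ\phi_{y_n}(w)$ is nontrivial in $G_\eta$, but trivial in both $G_\omega$ and $G_\theta$. It therefore lies in $\ker\rho_\theta$ and not in $\ker\rho_\eta$.

**Counting.** There are only countably many homomorphisms from the finitely generated group $\Lambda$ to a given countable group. Since the kernels are distinct, each isomorphism class contains $D_\eta$ for at most countably many $\eta\in E$. Hence a continuum of isomorphism classes occurs. This proves (B). ∎

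## 4. The other two theorems of Dudko and Grigorchuk

The first result below is proved in [DG] using the Higson–Kasparov theorem. Lemma 1 replaces it. The groups are a variant of P. Hall's [H].

**Proposition 4** ([DG, Theorem 1.4]). *There is a continuum of pairwise non-isomorphic 2-generated torsion-free solvable groups of derived length 3 with spectrum $[-1,1]$.*

*Proof.* Let $N=\langle u,v\rangle$ be the integer Heisenberg group, and let $I$ be a set of positive integers containing $1$. Let $x\in N^{\mathbb Z}$ equal $u$ at $0$, equal $v$ on $I$, and equal $1$ elsewhere. Put $Q_I=\langle x,\tau\rangle\le N^{\mathbb Z}\rtimes\langle\tau\rangle$, where $x_n=\tau^nx\tau^{-n}$ is $x$ shifted $n$ places to the right.

The group $Q_I$ is torsion-free and solvable of derived length at most 3, hence amenable. The commutators $x_0x_2^{-1}$ and $x_1x_2^{-1}$ take the noncommuting values $v$ and $u$ at coordinate $1$. So the derived length is exactly 3.

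For $n>0$, we have $[x_0,x_n]\ne1$ exactly when $n\in I$. Thus the relations between $x$ and $\tau$ determine $I$. Counting as in Section 3 gives a continuum of isomorphism classes.

Applying $u\mapsto1$, $v\mapsto0$ coordinatewise maps $Q_I$ onto the restricted wreath product $\mathbb Z\wr\mathbb Z$. The images of $x,\tau$ form a basis of its abelianization $\mathbb Z^2$. So for every real $\alpha$ there is a unitary character $\chi$ of $Q_I$ with $\chi(x)=\chi(\tau)=e^{i\alpha}$. With $S=\{x^{\pm1},\tau^{\pm1}\}$ we have $M\chi=(\cos\alpha)\chi$. Lemma 1 gives $[-1,1]\subset\operatorname{sp}(Q_I)$, and the reverse inclusion always holds. ∎

For the second result, a *weighted graph* has a complex weight $\alpha_{v,e}$ for each vertex $v$ and each edge $e$ at $v$. Its operator is $(Hf)(v)=\sum_{e\ni v}\alpha_{v,e}f(v_e)$, where $v_e$ is the other end of $e$. Coverings are required to preserve weights.

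**Proposition 5** ([DG, Theorem 1.6]; see also [DG1]). *Let $\varphi:\Gamma_1\to\Gamma_2$ be a covering of connected weighted graphs with bounded degrees and weights, and let $H_1,H_2$ be their operators. Suppose that either*

*(a) $\Gamma_1$ is amenable and $\Gamma_2$ is finite, or*

*(b) the balls $B_n$ about a vertex of $\Gamma_1$ satisfy $\liminf|B_n|^{1/n}=1$.*

*Then the spectrum of $H_2$ is contained in that of $H_1$.*

*Proof.* We have $H_1(f\circ\varphi)=(H_2f)\circ\varphi$. The adjoints are the operators of the weights $\overline{\alpha_{v_e,e}}$, which $\varphi$ also preserves.

Let $\lambda$ be in the spectrum of $H_2$. Passing to adjoints if necessary, we may assume that $H_2-\lambda$ is not bounded below. Given $\varepsilon>0$, choose a finitely supported unit vector $f$ with $\|(H_2-\lambda)f\|<\varepsilon$. Let $Y$ be a finite connected set of vertices containing the support of $f$ and its neighbours. In case (a), take all vertices. Put $Z=\varphi^{-1}(Y)$.

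For finite $F\subset Z$, let $\partial F$ be the set of edges joining $F$ to $Z\setminus F$. There is a sequence of nonempty such sets with $|\partial F|=o(|F|)$. In case (a), take Følner sets. In case (b), take suitable sets $Z\cap B_n$, using $\liminf|Z\cap B_{n+1}|/|Z\cap B_n|=1$.

The lifts of an edge between distinct vertices of $Y$ match their fibres bijectively. So the numbers of points of $F$ in these two fibres differ by at most $|\partial F|$. As $Y$ is connected, every fibre over $Y$ contains $(1+o(1))|F|/|Y|$ points of $F$.

Put $\psi=1_F\cdot(f\circ\varphi)$. Then $(H_1-\lambda)\psi$ agrees with $1_F\cdot\big(((H_2-\lambda)f)\circ\varphi\big)$ except at the ends of edges in $\partial F$, where both functions are uniformly bounded. Hence
$$\|\psi\|^2=(1+o(1))\frac{|F|}{|Y|},\qquad\|(H_1-\lambda)\psi\|^2\le(\varepsilon^2+o(1))\frac{|F|}{|Y|}.$$
Since $\varepsilon$ is arbitrary, $H_1-\lambda$ is not bounded below. ∎

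## Appendix. Subexponential growth

This is a version of Grigorchuk's contraction argument [G]. No novelty is claimed.

For $g\in G_\omega$, let $|g|$ be the least number of $K$-letters in a word over $\{a\}\cup K$ representing $g$. If $|g|=n\geq 1$, then $g$ is represented by a word
$$a^ik_1ak_2\cdots ak_na^j,\qquad i,j\in\{0,1\},\quad k_m\in\{b,c,d\}.\tag{3}$$
By submultiplicativity, the limit $\kappa(\omega)=\lim\frac1n\log\#\{g:|g|\le n\}$ exists, and it is at most $\log3$. The ordinary ball of radius $n$ lies in $\{g:|g|\le n\}$. So it suffices to show that $\kappa(\omega)=0$ for $\omega\in\Omega_2$.

We use the following count. For fixed $m$ and $\eta$, there are at most $e^{(\kappa(\eta)+o(1))L}$ tuples in $G_\eta^m$ of total length at most $L$. This holds because there are only polynomially many ways to distribute the lengths.

**Splitting.** By (1), a word for $g$ splits to give $g=a^s(g_0,g_1)$, with $s\in\{0,1\}$ and $g_0,g_1\in G_{\sigma\omega}$. Each $K$-letter $k$ contributes $k$ to one coordinate and $a^{\omega_1(k)}$ to the other. The two roles switch at every letter $a$.

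Thus $|g_0|+|g_1|\le|g|$, and so $\kappa(\omega)\le\kappa(\sigma\omega)$. Let $\kappa_\infty$ be the limit of the bounded nondecreasing sequence $\kappa(\sigma^i\omega)$.

**Contraction.** Suppose $\omega_1\ne\omega_2$. Rename $b,c,d$ so that $\omega_1(d)=\omega_2(c)=0$. Suppose the word (3) contains $n_c$ letters $c$ and $n_d$ letters $d$. Splitting twice gives four elements of $G_{\sigma^2\omega}$, which determine $g$ up to eight choices. Let $\ell$ be their total length. Adjacent $K$-letters can be multiplied together, and this gives two bounds.

- If $k_m=d$ and $1<m<n$, the first splitting makes $k_{m-1}$ and $k_{m+1}$ adjacent. Hence $\ell\le n-n_d+2$.
- If $k_m=c$, neither $k_{m-1}$ nor $k_{m+1}$ is $d$, and $2<m<n-1$, the first splitting produces the subword $k_{m-2}\,aca\,k_{m+2}$. The second splitting then makes $k_{m-2}$ and $k_{m+2}$ adjacent. There are at least $n_c-2n_d-4$ such indices $m$. Hence $\ell\le n-n_c+2n_d+4$.

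Adding three times the first bound to the second gives
$$\ell\le n-\tfrac14(n_c+n_d)+3.$$

Fix $0<\varepsilon<1$. The number of words (3) with $n_c+n_d\le\varepsilon n$ is at most
$$4\sum_{j\le\varepsilon n}\binom nj2^j\le4\,\varepsilon^{-\varepsilon n}(1+2\varepsilon)^n=4e^{\delta(\varepsilon)n},$$
where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. All other words have $\ell\le(1-\varepsilon/4)n+3$. Therefore
$$\kappa(\omega)\le\max\{\delta(\varepsilon),\ (1-\varepsilon/4)\,\kappa(\sigma^2\omega)\}.$$

**Conclusion.** If $\omega\in\Omega_2$, infinitely many shifts of $\omega$ begin with two distinct symbols. Applying the last inequality to these shifts gives
$$\kappa_\infty\le\max\{\delta(\varepsilon),\ (1-\varepsilon/4)\kappa_\infty\}.$$
So $\kappa_\infty\le\delta(\varepsilon)$ for every $\varepsilon$, and $\kappa(\omega)\le\kappa_\infty=0$. ∎
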